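\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title{Coulomb Solitons of an Electron Gas in a Superstrong Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the many-electron Schr\"odinger equation with the full Coulomb interaction, we prove that a polarized electron gas in a superstrong magnetic field supports domain wall solitons. A wall is a self-bound sheet with an integer number of holes per flux quantum. It can stand still or move along the field at any speed below the Fermi velocity. The holes obey an attractive Schr\"odinger--Poisson equation, which we derive with an error bound that vanishes at high density. Flat walls are nonlinearly stable solutions of this equation in three dimensions. On a ring they carry a fraction of $\hbar$ of angular momentum per electron.
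\end{abstract}

\maketitle

A magnetic field that confines all electrons to the lowest Landau level turns a three-dimensional conductor into a bundle of one-dimensional Fermi gases, one for each flux quantum. This regime occurs in doped semiconductors, in semimetals and in neutron star crusts. The members of the bundle, called Landau tubes, are coupled by the Coulomb interaction, and it is natural to ask which nonlinear excitations the coupled system has.

Kolomeisky \cite{K} described this gas by a quintic nonlinear Schr\"odinger equation \cite{KNSQ} and found solitons in the form of planar density dips. That equation was postulated, and it omits the Coulomb interaction. Its standing and slow solitons lie outside its stated range of validity. Their fate, including a possible Coulomb instability, was left open, as was a conjecture that moving walls carry fractional angular momentum.

For a single tube of free fermions, or impenetrable bosons, the quintic equation is known to overestimate coherence \cite{GW}, and density dips built from holes spread in time \cite{Sato}. Dips bound by their own electric field are familiar in classical plasmas \cite{BGK}, where quantum corrections have been treated perturbatively \cite{Luque} and a slow transverse instability survives even at infinite magnetization \cite{Hutch}. Recent rigorous derivations of fermion dynamics in a magnetic field assume bounded pair potentials \cite{mag}, and a derivation with Coulomb forces leads to a pressureless fluid \cite{BP}. These works use other scalings and do not address solitons.

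In this Letter we establish the existence of domain walls from the microscopic Hamiltonian, throughout the density range of Ref.~\cite{K} and for all subsonic velocities including zero. The walls are thicker than those of Ref.~\cite{K}, and the Coulomb interaction is what holds them together. Holes deep in the Fermi sea have negative mass, so their repulsion binds them, as in the classical picture \cite{BGK}. Holes in different tubes can share one longitudinal orbital, which gives the sheet a macroscopic wave function.

Consider fully polarized electrons of density $n$ and mass $m$ on a neutralizing background of dielectric constant $\epsilon$, with the field $H$ along $x$. Let $l=(\hbar c/eH)^{1/2}$ be the magnetic length, $a=\epsilon\hbar^2/me^2$ the Bohr radius and $k_F=2\pi^2l^2n$ the Fermi wave number. We measure lengths in units of
\[
w=(al^2/2)^{1/3}
\]
and times in units of $mw^2/\hbar$. Two parameters remain, $\ell=l/w$ and $K=k_Fw=2^{2/3}\pi^2na^3(l/a)^{8/3}$. The range $(a/l)^{8/3}\ll na^3\ll(a/l)^3$ of Ref.~\cite{K} is exactly $K\gg1$, $K\ell\ll1$. We need only
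\begin{equation}\label{range}
K\gg1,\qquad K\ell\le\sqrt2 .
\end{equation}
The second condition says that the Fermi energy does not exceed the bottom of the second Landau level.

The sample is periodic, with length $L$ along the field and cross section $R\times R$. It contains $M=R^2/2\pi\ell^2$ tubes, so $M\ge R^2K^2/4\pi$. We write $r=(x,y)$, normalize the transverse measure by $\int dy=1$, and put $dr=dx\,dy$. Wave vectors are $\kappa=(q,k)$. With the zero-point and Zeeman energies dropped, the exact Hamiltonian is
\begin{equation}\label{ham}
\cH=\sum_i\Big(\frac{p_i^2}{2}+\frac{\alpha_i^\dagger\alpha_i}{\ell^2}\Big)+\frac1M\sum_{i<j}G(r_i-r_j),\qquad
G(r)=\frac1L\sum_{\kappa\ne0}\frac{e^{i\kappa\cdot r}}{\kappa^2}.
\end{equation}
Here $p=-i\partial_x$, and $\alpha$ lowers the Landau index. All Landau levels are kept, and the singularity of $G$ is not cut off. The Fermi sea fills the momenta $|p|<K$ of the lowest level. We take $KL/\pi$ to be an odd integer, so each tube has linear density $K/\pi$.

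Suppose that $Q$ electrons are removed from every tube, leaving empty orbitals $u_1,\dots,u_Q$ with $\int\bar u_iu_j\,dx=\delta_{ij}$ for each $y$. We will show that these orbitals obey
\begin{equation}\label{sp}
i\partial_tu_j=-\tfrac12\partial_x^2u_j+\phi u_j,\qquad
\phi=-G*\rho,\qquad \rho=\sum_{j=1}^Q|u_j|^2 .
\end{equation}
The interaction is attractive and three-dimensional, while the dispersion acts only along the field. Orthonormality in each tube is conserved.

Smooth solutions of (\ref{sp}) exist for all times. Indeed, the Sobolev space $H^5$ is an algebra, which gives local solutions, and the standard product estimate gives $\partial_t\|u\|_{H^5}\le C\|\rho\|_\infty\|u\|_{H^5}$. The quantity $b=\sup_{j,y}\|\partial_xu_j\|_{L^2(dx)}$ grows at a rate at most $\|\partial_x\phi\|_\infty\le C\|\rho\|_\infty\le C(1+b)$. Hence $\|\rho\|_\infty$ stays finite.

To state the result, fix $L$, $R$, $Q$ and $\beta_0<1$. Take a smooth solution of (\ref{sp}) with $\|u\|_{H^5}\le\Lambda$ for $0\le t<T$, where $T$ may be infinite. Let $v=\beta K$ be a multiple of $2\pi/L$ with $|\beta|\le\beta_0$. Project the functions $e^{ivx}u_j(r,0)\chi(y)$, with $\chi$ in the lowest Landau level, onto the Fermi sea, and empty the resulting $QM$ states. This leaves $N=M(KL/\pi-Q)$ occupied states. The initial wave function may be their Slater determinant, or any $N$-electron state with on average at most $M/K$ electrons outside them.

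{\it Under the exact evolution generated by (\ref{ham}), in the range (\ref{range}), every function $g$ with $\|g\|_{H^3}\le1$ satisfies}
\begin{equation}\label{main}
\Big\langle\min\Big\{1,\Big|\frac1M\sum_{i=1}^Ng(x_i-vt,y_i)-\int g\,\Big(\frac K\pi-\rho(r,t)\Big)dr\Big|^2\Big\}\Big\rangle_t
\le Ce^{Ct}\,\frac{(\ln K)^2}{K}
\end{equation}
{\it for $0\le t<T$.} Here and below, $C$ depends only on $L,R,Q,\beta_0$ and $\Lambda$. Thus a single measurement of the electron positions reveals the deficit $\rho$ with probability tending to one, although the background density is larger by a factor of order $K$. The next three sections prove (\ref{main}).

\medskip
{\it Response of the Fermi sea:} --- We first show that the sea moves too fast to screen the holes. A similar decoupling is known for a tracer particle in a dense Fermi gas \cite{JMPP}.

In the frame moving with velocity $v$, the Hamiltonian keeps its form and the sea fills $I=(-K-v,K-v)$. Both ends of $I$ are at least $(1-\beta_0)K$ away from zero. Let $\Pi$ project on the lowest Landau level, and put $F=1_I(p)\Pi$. Let $\gamma(y)=\sum_j|u_j\rangle\langle u_j|$, acting on functions of $x$. We compare the exact state with the Slater determinant whose projector $\omega$ starts from the $N$ states described above and solves
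\[
i\partial_t\omega=[h,\omega],\qquad h=p^2/2+\Pi\phi\Pi .
\]

We need a few properties of $\Pi$. First,
\begin{equation}\label{S}
1-\Pi=\alpha^\dagger S,\qquad S=(\alpha\alpha^\dagger)^{-1}\alpha,\qquad S^\dagger S\le1-\Pi .
\end{equation}
For a function $g$, the commutator $[g,\alpha^\dagger]$ is a function bounded by $\ell|\nabla_yg|$. Since $\Pi\alpha^\dagger=0$,
\begin{equation}\label{toep}
\|\Pi g(1-\Pi)\|\le\ell\|\nabla_yg\|_\infty,\qquad
\|\Pi g\Pi g'\Pi-\Pi gg'\Pi\|\le\ell^2\|\nabla_yg\|_\infty\|\nabla_yg'\|_\infty .
\end{equation}
The kernel of $\Pi$ is the magnetic periodization of a Gaussian of modulus $Me^{-|y-y'|^2/4\ell^2}$. Therefore $\Pi(y,y)/M$ equals one up to an error exponentially small in $M$, and $(\Pi g\Pi)(y,y)/M=g(y)+O(\ell\|g\|_{C^1})$.

An operator $A$ within the lowest level consists of $M\times M$ blocks $A_{pp'}$ labeled by longitudinal momenta. Define
\[
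\|A\|_*=\sum_{p,p'}\|A_{pp'}\| .
\]
This norm is unchanged by free evolution, and it controls the kernel: $|A(r,r')|\le CM\|A\|_*$. Write $\phi=\sum_q\phi_q(y)e^{iqx}$. Multiplication by $\Pi\phi\Pi$ increases the norm by at most a factor $\sum_q\|\phi_q\|_\infty$. The $H^5$ bound gives $\sum_q(1+q^2)\|\phi_q\|_{C^1}\le C$, and the same for the Fourier coefficients of $u_j$ and $\partial_t\phi$.

From now on $A=\omega-F$. We claim that, for a suitable constant $C_1$,
\begin{equation}\label{one}
\|A+\Pi\gamma\Pi\|_*\le\eta(t)\equiv C_1e^{C_1t}/K .
\end{equation}
At $t=0$ we have $A=-J(J^\dagger J)^{-1}J^\dagger$, where $J(\chi_1,\dots,\chi_Q)=F\sum_ju_j\chi_j$. Its blocks satisfy $\sum_p\|J_p\|\le C$. Equation (\ref{toep}), orthonormality and the decay of the Fourier coefficients outside $I$ give $\|J^\dagger J-1\|\le C/K$ and $\|JJ^\dagger-\Pi\gamma\Pi\|_*\le C/K$. This proves (\ref{one}) at $t=0$.

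The sea is driven by $[\Pi\phi\Pi,F]$, whose blocks vanish unless an end of $I$ lies between $p$ and $p'$. For given $q=p-p'$ there are at most $|q|L/\pi$ such pairs. If $|q|\le(1-\beta_0)K$, they satisfy $|p^2-p'^2|\ge(1-\beta_0)K|q|$. For these pairs set
\[
\Theta_{pp'}=-\frac{2[\Pi\phi\Pi,F]_{pp'}}{p^2-p'^2},
\]
and set all other blocks of $\Theta$ to zero. Then $\|\Theta\|_*$ and $\|\partial_t\Theta\|_*$ are at most $C/K$. The operator $Z=A+\Pi\gamma\Pi-\Theta$ obeys
\begin{align*}
i\partial_tZ-[h,Z]={}&\big(\Pi[\phi,\gamma]\Pi-[\Pi\phi\Pi,\Pi\gamma\Pi]\big)
+\big([p^2/2,\Theta]+[\Pi\phi\Pi,F]\big)\\
&+[\Pi\phi\Pi,\Theta]-i\partial_t\Theta .
\end{align*}
The first bracket has norm at most $C\ell^2$ by (\ref{toep}). The second contains only blocks with $|q|>(1-\beta_0)K$, so its norm is at most $C\sum|q|\,\|\phi_q\|_\infty\le C/K$, the sum running over those $q$. The last two terms are also $O(1/K)$. Gronwall's inequality now gives (\ref{one}).

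Since (\ref{main}) is trivial when $\eta>1$, we assume $\eta\le1$. Then
\begin{equation}\label{dens}
\|A\|_*\le C,\qquad |\omega(r,r')|\le CMK,\qquad
\frac{\omega(r,r)}M=\frac K\pi-\rho+\delta n,\qquad \|\delta n\|_\infty\le C\eta .
\end{equation}

\medskip
{\it Small density fluctuations:} --- We next bound the fluctuations around $\omega$, using the particle-hole formalism of Ref.~\cite{BPS}. The essential point is that long-wavelength fluctuations are bounded independently of the depth of the sea.

Let $\dG(T)$ be the second quantization of a one-body operator $T$, and put $\bar\omega=1-\omega$. The number of excited electrons is $\cN=\dG(\bar\omega)$. On $N$-electron states it equals the number of vacancies in $\omega$. With $e_\kappa=e^{-i\kappa\cdot r}$, a density fluctuation splits as
\begin{equation}\label{split}
\frac1M\big[\dG(e_\kappa)-{\rm Tr}\,\omega e_\kappa\big]=B_\kappa+B_{-\kappa}^\dagger+D_\kappa,\qquad
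B_\kappa=\frac1M\dG(\omega e_\kappa\bar\omega).
\end{equation}
The operator $B_\kappa$ destroys a pair. The operator $D_\kappa$ scatters excited electrons and vacancies; it commutes with $\cN$, and $\|D_\kappa\psi\|\le2\|\cN\psi\|/M$.

Let $s\ge s_0=2\pi/\max(L,R)$ and $s_K=\min(s,K)$. We will prove that every $N$-electron vector $\psi$ satisfies
\begin{equation}\label{pair}
\sum_{|\kappa|\le s}\|B_\kappa\psi\|^2\le\frac{Cs_K}M\langle\psi,\cN\psi\rangle,\qquad
\|B_\kappa^\dagger\psi\|^2\le\|B_\kappa\psi\|^2+\frac{Cs_K}M\|\psi\|^2\quad(|\kappa|\le s).
\end{equation}

Take operators $X=\omega X$ and $Y=Y\bar\omega$ of norm at most one. Suppose that either $(X^\dagger X)(r,r)\le M\mu$ for all $r$, or $(YY^\dagger)(r,r)\le M\mu$ for all $r$. Then
\begin{equation}\label{lem}
\sum_\kappa\|\dG(Xe_\kappa Y)\psi\|^2\le LM\mu\langle\psi,\cN\psi\rangle,\qquad
\|Xe_\kappa Y\|_\HS^2\le LM\mu ,
\end{equation}
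where HS denotes the Hilbert--Schmidt norm. The second bound follows by integrating the diagonal. For the first, write
\[
\dG(Xe_\kappa Y)=\int e_\kappa(r)\,c^\dagger(X\delta_r)\,c(Y^\dagger\delta_r)\,dr
\]
in terms of fermion creation and annihilation operators, and use Parseval's identity. The two factors anticommute, and their squared norms are $(X^\dagger X)(r,r)$ and $(YY^\dagger)(r,r)$. Bound one of them by its norm. The other contributes $\int\|c(Y^\dagger\delta_r)\psi\|^2dr$ or $\int\|c^\dagger(X\delta_r)\psi\|^2dr$. These are at most $\langle\psi,\cN\psi\rangle$, because $Y^\dagger Y\le\bar\omega$ and $XX^\dagger\le\omega$.

For $s\ge K$ we apply (\ref{lem}) with $X=\omega$, $Y=\bar\omega$ and $\mu=CK$. For $s<K$, let $P$ project on the momenta that lie farther than $s$ from the complement of $I$. By (\ref{S}), for $|\kappa|\le s$,
\[
\omega e_\kappa\bar\omega=z_\kappa\,\omega e_\kappa S+\omega(1-P)\,e_\kappa\,(\Pi-\omega)+\omega P\,e_\kappa\,1_I(p)(\Pi-\omega),
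\]
where $z_\kappa$ is a number with $|z_\kappa|\le\ell s$. We apply (\ref{lem}) to each term.

The first term describes transitions from higher Landau levels. It has $\mu=CK$, and $|z_\kappa|^2K\le(K\ell)^2s\le2s$. In the second term $X^\dagger X=(1-P)(F+A)(1-P)$. Only $O(s)$ momenta of $I$ lie outside $P$, so $\mu=Cs$. In the third term $YY^\dagger=-1_IA1_I$, so $\mu=C$.

This proves the first inequality in (\ref{pair}) and also gives $\|\omega e_\kappa\bar\omega\|_\HS^2\le CMs_K$. The second inequality follows from $[\dG(T),\dG(T^\dagger)]\le\dG(TT^\dagger)\le\|T\|_\HS^2$.

\medskip
{\it Growth of correlations:} --- Following the weighted counting method of Ref.~\cite{PP}, we track the expectation of
\[
f(\cN)=\min(\cN/M,\nu_0),\qquad\nu_0=(\ln K)^{-2}.
\]
The operator $\cN(t)$ is carried along by $\cH_0=\dG(h+\alpha^\dagger\alpha/\ell^2)$, so $\partial_t\langle f\rangle=\langle i[\cH-\cH_0,f]\rangle$. We may assume that the state lies in the domain of $\cH$, since the final bound extends by density.

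Order $\cH-\cH_0$ normally with respect to $\omega$. Wick's theorem produces the direct potential, which by (\ref{dens}) is $\phi+G*\delta n$, and the exchange kernel $\Xi(r,r')=G(r-r')\omega(r,r')/M$. The terms that lower $\cN$ by one and by two are
\begin{align*}
V_1&=\dG(W)+\frac ML\sum_{\kappa\ne0}\frac{(\overline{\delta n_\kappa}+D_\kappa^\dagger)B_\kappa}{\kappa^2},\qquad
W=\omega\phi(1-\Pi)-\omega\,\Xi\,\bar\omega,\\
V_2&=\frac M{2L}\sum_{\kappa\ne0}\frac{B_{-\kappa}B_\kappa}{\kappa^2},
\end{align*}
where $\delta n_\kappa=\int e_\kappa\,\delta n\,dr$. Apart from their adjoints, all other terms commute with $\cN$.

By (\ref{toep}), $\|\omega\phi(1-\Pi)\|_\HS^2\le CN\ell^2\le CK$. For the exchange term we use $|G|\le C/|r|$, the bound (\ref{dens}), and $\int|\omega(r,r')|^2dr'=\omega(r,r)$. Splitting the integral at $|r-r'|=(MK)^{-1/3}$ gives
\[
\|\Xi\|_\HS^2\le CM^{-2}(MK)^{5/3}=CK(K^2/M)^{1/3}\le CK .
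\]
The singular value decomposition of $W$ then yields $\|\dG(W)\psi\|\le\|W\|_\HS\|\cN^{1/2}\psi\|\le CK^{1/2}\|\cN^{1/2}\psi\|$.

Let $\psi$ be a unit vector with $\cN=M\nu$, and let $\psi'$ be a unit vector with a smaller value of $\cN$. Divide the wave vectors into shells $s/2<|\kappa|\le s$ with $s=s_0,2s_0,4s_0,\dots$. Each shell contains at most $Cs^3$ vectors. The Cauchy--Schwarz inequality in each shell and (\ref{pair}) give
\begin{align*}
\frac{|\langle\psi',V_1\psi\rangle|}M&\le C\sqrt{\frac{K\nu}M}+C\sum_s\frac{(\eta+s^{3/2}\nu)\sqrt{s_K\nu}}{s^2}
\le C\Big(\sqrt{\frac{K\nu}M}+\eta\sqrt\nu+\nu^{3/2}\ln K\Big),\\
\frac{|\langle\psi',V_2\psi\rangle|}M&\le C\sum_s\frac{\big(\sqrt{s_K\nu}+\sqrt{s^3s_K/M}\,\big)\sqrt{s_K\nu}}{s^2}
\le C\Big(\nu+\sqrt{\frac{K\nu}M}\Big).
\end{align*}
Since $K/M\le C/K$, both are at most $C(\nu+\eta)$ when $\nu\le2\nu_0$.

Let $\Psi_j$ be the component of the exact state with $\cN=j$. The differences $f(j)-f(j-1)$ and $f(j)-f(j-2)$ are at most $2/M$, and they vanish for $j>2M\nu_0$. Therefore
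\[
\partial_t\langle f\rangle\le C\sum_{j\le2M\nu_0}\Big(\frac jM+\eta\Big)\|\Psi_j\|\big(\|\Psi_{j-1}\|+\|\Psi_{j-2}\|\big)\le C\big(\langle f\rangle+\eta\big).
\]
Initially $\langle f\rangle\le1/K$, so $\langle f\rangle\le Ce^{Ct}/K$.

Now write $\Psi=\Psi'+\Psi''$, where $\Psi'$ is the part with $\cN\le M\nu_0$. Then $\|\Psi''\|^2\le\langle f\rangle/\nu_0$ and $\langle\Psi',\cN\Psi'\rangle\le M\langle f\rangle$. Let ${\cal O}$ be the quantity inside the modulus in (\ref{main}). The Fourier coefficients of $g$ obey $\sum_\kappa(1+|\kappa|)^{1/2}|g_\kappa|\le C$. Hence (\ref{dens}), (\ref{split}) and (\ref{pair}) give $\|{\cal O}\Psi'\|^2\le C(\langle f\rangle+\eta)$. The left side of (\ref{main}) is at most $2\|{\cal O}\Psi'\|^2+2\|\Psi''\|^2$, which completes the proof.

\medskip
{\it Solitons:} --- Equation (\ref{sp}) conserves
\[
\cE[u]=\frac12\sum_j\int|\partial_xu_j|^2dr-\frac1{2L}\sum_{\kappa\ne0}\frac{|\rho_\kappa|^2}{\kappa^2},\qquad
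\rho_\kappa=\int e_\kappa\rho\,dr .
\]
Let $\cE_1$ be its restriction to orthonormal orbitals that do not depend on $y$. The interaction part of $\cE_1$ is bounded, since $|\rho_q|\le Q$. Minimizing sequences are thus bounded in $H^1$ on the ring and have uniformly convergent subsequences. So $\cE_1$ attains its minimum $e_Q$. Denote by ${\cal W}$ the set of densities of its minimizers.

Let $\gamma$ be a minimizing projector and put $h_1=p^2/2+\phi$. For any other projector $\gamma'$ of rank $Q$,
\[
0\le\cE_1[\gamma']-\cE_1[\gamma]={\rm Tr}\,h_1(\gamma'-\gamma)-\frac1{2L}\sum_{q\ne0}\frac{|\rho'_q-\rho_q|^2}{q^2}.
\]
Hence $\gamma$ minimizes ${\rm Tr}\,h_1\gamma'$, and every other minimizer of this trace has the same density. If the levels $Q$ and $Q+1$ of $h_1$ coincided, two independent real eigenfunctions would have equal squares. This is impossible, because their sum and their difference have isolated zeros. (The argument is a variant of the one in Ref.~\cite{shell}.)

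It follows that $\gamma$ projects on the $Q$ lowest eigenfunctions $U_j$ of $h_1$, which can be chosen real. They satisfy
\begin{equation}\label{wall}
-\tfrac12U_j''+\phi U_j=\lambda_jU_j,\qquad\phi''=\sum_jU_j^2-\frac QL ,
\end{equation}
and are therefore smooth. For $Q=1$ and $L=\infty$ this is the one-dimensional Schr\"odinger--Newton system, whose ground state is known to be unique \cite{CS}.

These solutions are localized. Let $d\le L/2$ be the distance from $x$ to $x'$ along the ring. The one-dimensional Green function is $L/12-d/2+d^2/2L$, so
\[
e_Q+\frac{Q^2L}{24}=\frac12\sum_j\int U_j'^2dx+\frac14\iint d\Big(1-\frac dL\Big)\rho(x)\rho(x')\,dx\,dx' .
\]
For $L\ge1$, trial orbitals supported in a unit interval bound the left side by a constant $C_Q$ that depends only on $Q$. Since $1-d/L\ge1/2$, we obtain $\iint d\,\rho\rho\le8C_Q$ for every such $L$. A uniform density would give $Q^2L/4$. On a long ring the holes therefore form a wall with thickness of order $w$.

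The orbitals $u_j=e^{-i\lambda_jt}U_j(x)$ solve (\ref{sp}) with constant Sobolev norms, so (\ref{main}) applies with $T=\infty$. {\it Under the exact dynamics, the wall keeps its shape and travels with velocity $v$ at least for $t\le(2C)^{-1}\ln K$, with an error that vanishes as $K\to\infty$.} Without the Coulomb term the same profile would spread in a time of order one.

The wall carries the charge $Qe$ per flux quantum, and its shape does not depend on its velocity. The relative density depletion is $O(1/K)$, so the difficulty of Ref.~\cite{K} with the empty cores of slow solitons does not arise.

\medskip
{\it Transverse stability:} --- Let the orbitals now depend on $y$ in any way, with $Q$ holes in each tube. This constraint gives $\rho_{(0,k)}=0$ for $k\ne0$. Parseval's identity in $y$ then yields
\begin{equation}\label{id}
\cE[u]-e_Q=\int\big(\cE_1[u(\cdot,y)]-e_Q\big)dy+\frac1{2L}\sum_{q\ne0}\sum_k\frac{k^2}{q^2(q^2+k^2)}|\rho_{(q,k)}|^2 .
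\end{equation}
Both terms are nonnegative, and the second vanishes only if $\rho$ is independent of $y$. The flat walls are thus exactly the global minimizers of $\cE$ in three dimensions.

This implies nonlinear stability. {\it For every $\delta>0$ there is $\delta'>0$ such that any smooth solution of (\ref{sp}) with $\cE<e_Q+\delta'$ has a density within $L^1$ distance $\delta$ of ${\cal W}$ at all times.}

As in Ref.~\cite{CL}, conservation of $\cE$ reduces the claim to showing that ${\rm dist}(\rho,{\cal W})\to0$ along any sequence with $\cE\to e_Q$. Along such a sequence both terms of (\ref{id}) tend to zero. By one-dimensional compactness, the first term forces the $L^1(dx)$ distance of $\rho(\cdot,y)$ from ${\cal W}$ to tend to zero in measure with respect to $y$. This distance is at most $2Q$, so its integral over $y$ tends to zero too.

The second term forces $\sum_{k\ne0}|\rho_{(q,k)}|^2\to0$ for each fixed $q$. Large $q$ are controlled uniformly, because the kinetic energy is bounded and
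\[
\sum_k|\rho_{(q,k)}|^2\le\frac1{q^2}\int\|\partial_x\rho\|^2_{L^1(dx)}dy\le\frac{4Q}{q^2}\sum_j\int|\partial_xu_j|^2dr .
\]
Hence $\rho$ approaches its transverse average in $L^2$. By the triangle inequality this average approaches ${\cal W}$, which proves the claim.

Since (\ref{main}) holds for solutions that depend on $y$, the stability carries over to the exact many-electron dynamics on every fixed time interval as $K\to\infty$. Bending a wall does lower its Coulomb energy, as anticipated in Ref.~\cite{K}. The holes have negative mass, however, and the result is a restoring force.

\medskip
{\it Stationary states:} --- At $v=0$ the walls are the stationary states of (\ref{sp}) found above, with at least one for every integer $Q$. Their energy cost, and that of the moving walls, can be read off from the Slater determinant. Its direct Coulomb energy is $O(M)$. The splitting used for $\Xi$ bounds its exchange energy by $CM^{-1}(MK)^{4/3}\le CM$. Because the $U_j$ are real, the removed electrons have momentum $Qv+O(1/K)$ and kinetic energy $Qv^2/2+O(1)$ per tube.

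With the chemical potential at the Fermi energy, the wall therefore costs $M[Q(K^2-v^2)/2+O(1)]$. In ordinary units its energy per unit area is
\begin{equation}\label{sigma}
\sigma(\beta)=\pi Q\,\frac{(\pi l\hbar n)^2}{m}\,(1-\beta^2)\,\big[1+O(K^{-2})\big].
\end{equation}
Here $\beta$ is the velocity in units of the Fermi velocity, which equals the sound velocity of Ref.~\cite{K}. The expression found there has the same form, with a function of $\beta$ in place of $\pi Q$. At $\beta=0$ that function equals $\sqrt3\ln(2+\sqrt3)\approx2.28$.

\medskip
{\it Persistent currents:} --- Regard the $x$ direction as a ring, neglecting its curvature. The angular momentum ${\cal L}=\hbar(L/2\pi)\sum_ip_i$ commutes with (\ref{ham}). The filled sea carries none, so the Slater determinant of a moving wall has
\begin{equation}\label{ang}
\frac{\langle{\cal L}\rangle}{N\hbar}=-\frac L{2\pi}\,\frac{Qv+O(1/K)}{KL/\pi-Q}=-\frac{Q\beta}2+O(1/K)
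\end{equation}
at all times. A uniform flow changes this ratio only by integers. The allowed values of $\beta$ are spaced by $2\pi/KL$, so already for $Q=1$ the ratio (\ref{ang}) can approximate any fraction between $-1/2$ and $1/2$. This proves, for the Coulomb walls, the fractional angular momentum conjectured in Ref.~\cite{K}. By (\ref{main}), a wall with fixed $\beta\ne0$ keeps its shape for a number of revolutions of order at least $K\ln K$.

These results are asymptotic. The dimensions $L$ and $R$ are arbitrary but are held fixed in units of $w$ as $K$ grows. The sample is thus smaller than the screening length $(\pi K)^{1/2}w$, and we have not computed the constants. The time $\ln K$ is a lower bound on the lifetime. It does not exclude a slower decay through coupling to waves in the sea, of the kind found in classical plasmas \cite{Hutch}. We also make no claim about superfluidity of the uniform gas, which the construction of the walls does not require.

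\end{document}
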